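\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\uu}{\mathrm{u}}
\renewcommand{\ss}{\mathrm{s}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tribar}[1]{\mathopen{|\kern-1.5pt|\kern-1.5pt|}#1\mathclose{|\kern-1.5pt|\kern-1.5pt|}}

\title{A Short Proof of the Existence of Extremal Norms\\ for Fiber-Bunched Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

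\begin{document}
\maketitle

\begin{abstract}
Bochi and Garibaldi proved that irreducible, strongly bunched cocycles over transitive hyperbolic homeomorphisms have extremal norms. We give a short proof of their theorem, including the regularity of the norm and the uniformity of the constants. The main observation is that the homoclinic loops at a periodic point span an algebra of matrices. The argument needs strong bunching at one periodic orbit only, and with a better constant.
\end{abstract}

\section{Introduction}

\subsection{Extremal norms}

Consider a homeomorphism $T$ of a compact metric space $X$, a real vector bundle $\E$ over $X$, and an \emph{automorphism} $\Phi$ of $\E$ covering $T$, that is, a continuous family of linear isomorphisms $\Phi_x\colon\E_x\to\E_{Tx}$. Given a Riemannian norm on $\E$, put
\[
M_n(\Phi):=\max_{x\in X}\|\Phi^n_x\|,\qquad \beta(\Phi):=\lim_{n\to\infty}\tfrac1n\log M_n(\Phi).
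\]
The number $\beta(\Phi)$ is also the maximum of the top Lyapunov exponent over all invariant probability measures \cite[Appendix~A]{Morris}. An \emph{extremal norm} is a continuous function $\tribar{\cdot}$ on $\E$ that is a norm on each fiber and satisfies
\[
\tribar{\Phi u}\le e^{\beta(\Phi)}\tribar{u}\qquad\text{for all }u\in\E .
\]

\subsection{Previous results}

For line bundles, extremal norms correspond to the subactions provided by the Ma\~n\'e lemma \cite{CLT,Bousch}. For products of matrices drawn from a finite set, they go back to Rota and Strang \cite{RS}, and Barabanov \cite{Barabanov} showed that they exist if the set is irreducible.

Bochi and Garibaldi \cite{BG} extended both results to H\"older automorphisms over hyperbolic dynamics. Their proof has three stages. First, irreducibility is shown to imply a property called \emph{spannability}. This uses a semicontinuity argument to produce an invariant subbundle, a transverse H\"older estimate for the holonomies, and a rigidity theorem in the Grassmannian bundle. Second, a uniform version of spannability and three lemmas on growth along unstable sets show that $e^{-n\beta(\Phi)}M_n(\Phi)$ is bounded. Third, the norm is defined as an upper limit, and the growth lemmas are used again to show that it is nondegenerate.

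Over subshifts of finite type, Butler and Park \cite{BP} later deduced from uniform spannability the property of \emph{quasi-multiplicativity}, which Feng \cite{Feng} had established for irreducible sets of matrices. Park \cite{Park1,Park2} gave direct proofs of quasi-multiplicativity and spannability under the pinching and twisting conditions of \cite{BV}, which are stronger than irreducibility. We know of no other proof under the hypotheses of \cite{BG}.

\subsection{The main result}

We give a new proof of the following theorem, whose terms are defined in Section~\ref{s.setting}.

\begin{theorem}[Bochi--Garibaldi]\label{t.main}
A strongly bunched irreducible automorphism covering a transitive hyperbolic homeomorphism has an extremal norm.
\end{theorem}

We also prove the detailed version \cite[Theorem~5.2]{BG}, which is Theorem~\ref{t.norm} below. No result of \cite{BG} is assumed.

The new ingredient is Lemma~\ref{l.algebra}. Let $p$ be a periodic point with return map $P$, and let $\cA$ be the linear span of the maps of $\E_p$ obtained by following homoclinic orbits. If $L$ and $L'$ are two such maps, an orbit that waits for $n$ periods between the two excursions yields $L'P^nL$, up to a small error. Since $P^{-n}$ is a polynomial in $P$, it follows that $L'L\in\cA$. So $\cA$ is an algebra, and spannability follows from irreducibility much as it does for a set of matrices. Next, we follow an orbit segment of maximal growth twice and obtain $M_{2n}\ge cM_n^2$, which bounds the growth. Finally, we define the norm by a supremum, which is nondegenerate for trivial reasons.

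Thus the semicontinuity argument, the rigidity theorem, uniform spannability and the growth lemmas all disappear. Transverse regularity is needed only to compute the H\"older exponent of the norm. The hypothesis also becomes weaker: see Remark~\ref{r.weaker}.

Several ideas are borrowed. Homoclinic loops at a periodic point appear in \cite{Parry,BV}, and Ceki\'c and Lefeuvre \cite{CL} study the representation they generate for unitary cocycles. Lemma~\ref{l.extend} is an extension argument of the kind used in \cite{Parry,CL,BP}. The formula for concatenating two paths is in \cite{Park2}. The inequality $M_{2n}\ge cM_n^2$ is a weak form of quasi-multiplicativity. The cutoff along unstable sets in \eqref{e.norm} and the method of proof of Lemma~\ref{l.thin} are from \cite{BG}.

\subsection{Organization of the paper}

Section~\ref{s.setting} contains the definitions. Sections~\ref{s.span}, \ref{s.growth} and~\ref{s.norm} treat spannability, growth and the norm. Two facts about holonomies are proved in the Appendix.

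\section{The setting}\label{s.setting}

\subsection{H\"older bundles}

As in \cite{BG}, fix $\theta>0$ such that $(X,d)$ has $\theta$-H\"older partitions of unity, which is always so if $\theta\le1$. Put $\bar\theta:=\max\{\theta,1\}$. The bundle $\E$ and its Riemannian norm are assumed to be $\theta$-H\"older.

Following \cite{KS}, we embed $\E$ in a trivial bundle. Take $\theta$-H\"older local orthonormal frames $h_i(x)\colon\R^{\dim\E}\to\E_x$, and $\theta$-H\"older functions $f_i$ supported in their domains with $\sum f_i^2=1$. The map $u\mapsto(f_i(x)h_i(x)^{-1}u)_i$ is isometric on $\E_x$. So we may regard each $\E_x$ as a subspace of a fixed $\R^N$, with an orthogonal projection $\Pi_x$ that is $\theta$-H\"older in $x$. We identify a linear map $L\colon\E_x\to\E_y$ with the matrix $L\Pi_x$. The restrictions $\Pi_y|_{\E_x}$ agree with the transport maps of \cite{BG} up to $O(d(x,y)^\theta)$.

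Let $\Aut^\theta_K$ be the set of automorphisms covering $T$ such that
\[
\|\Phi_x\|\le K,\qquad \|(\Phi_x)^{-1}\|\le K,\qquad \|\Phi_x-\Phi_y\|\le K\,d(x,y)^\theta
\]
for all $x,y$. We give this set the $C^0$ topology. An automorphism is $\theta$-H\"older if it lies in some $\Aut^\theta_K$. A subbundle is $\theta$-H\"older if the orthogonal projections onto its fibers are. We call $\Phi$ \emph{irreducible} if its only invariant $\theta$-H\"older subbundles are $0$ and $\E$.

\subsection{Hyperbolic homeomorphisms}

Let $W^\ss_\eps(x)$ be the set of $y$ such that $d(T^nx,T^ny)\le\eps$ for all $n\ge0$, and let $W^\ss(x)$ be the set of $y$ such that $d(T^nx,T^ny)\to0$ as $n\to+\infty$. Define $W^\uu_\eps(x)$ and $W^\uu(x)$ in the same way using $T^{-1}$. We assume that $T$ is \emph{hyperbolic}. This means that it is bi-Lipschitz and that, for some $\eps_0>0$ and some continuous functions $\lambda_\ss,\lambda_\uu>0$:
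\begin{itemize}
\item $T$ contracts distances in $W^\ss_{\eps_0}(x)$ by the factor $e^{-\lambda_\ss(x)}$, and $T^{-1}$ contracts distances in $W^\uu_{\eps_0}(x)$ by the factor $e^{-\lambda_\uu(x)}$;
\item for nearby $x$ and $y$, the set $W^\uu_{\eps_0}(x)\cap W^\ss_{\eps_0}(y)$ is a single point $[x,y]$, which depends continuously on $(x,y)$ and lies within $O(d(x,y))$ of $x$ and $y$.
\end{itemize}
In particular, for $\star\in\{\uu,\ss\}$,
\begin{equation}\label{e.local}
y\in W^\star_{\eps_0}(x)\quad\Longrightarrow\quad y\in W^\star_{d(x,y)}(x).
\end{equation}
Fix $\eps\in(0,\eps_0/2)$ so small that, whenever $d(x,y)\le2\eps$, the point $[x,y]$ is defined and $T^{-1}[x,y]=[T^{-1}x,T^{-1}y]$. Let $\Lambda_\uu,\Lambda_\ss>0$ be continuous functions such that $e^{\Lambda_\uu(x)}$ is a Lipschitz constant for $T$ on $W^\uu_\eps(x)$, and $e^{\Lambda_\ss(x)}$ is one for $T^{-1}$ on $W^\ss_\eps(x)$.

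By the closing lemma, $T$ has a periodic point \cite[Chapter~7]{Ruelle}. We call $T$ \emph{transitive} if some forward orbit is dense. In that case, for every $x$,
\begin{equation}\label{e.dense}
\bigcup_{i\ge0}W^\uu(T^ix)\quad\text{and}\quad\bigcup_{j\ge0}W^\ss(T^{-j}x)\quad\text{are dense in }X.
\end{equation}
Indeed, by Baire's theorem there is a point $w$ near $x$ whose forward and backward orbits are both dense. Then the forward orbit of $[x,w]$ and the backward orbit of $[w,x]$ are dense too.

\subsection{Bunching and holonomies}

Put $\varphi(x):=\log\big(\|\Phi_x\|\,\|(\Phi_x)^{-1}\|\big)$. A $\theta$-H\"older automorphism is \emph{fiber-bunched} if $\varphi<\theta\min\{\lambda_\uu,\lambda_\ss\}$ for some $\theta$-H\"older Riemannian norm, which we take as our reference norm. It is \emph{strongly bunched} if, in addition, either $\dim\E\le2$ or
\begin{equation}\label{e.strong}
\varphi<\eta_0\lambda_\uu,\qquad\text{where }\eta_0:=\min_X\frac{\theta\lambda_\ss}{\lambda_\ss+\lambda_\uu+\Lambda_\uu}.
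\end{equation}
This is the largest value of $\eta_0$ given in \cite[\S A.3]{BG}.

From now on $\Phi\in\Aut^\theta_K$ is fiber-bunched. In Sections~\ref{s.setting} and~\ref{s.norm} and in the Appendix, the constants implied by $O(\cdot)$ are uniform over a neighborhood of $\Phi$ in $\Aut^\theta_K$. The next proposition is standard \cite{BGV,KS}; its proof is recalled in the Appendix.

\begin{proposition}[Holonomies]\label{p.hol}
For $\star\in\{\uu,\ss\}$ and $y\in W^\star(x)$, the limit
\[
H^\star_{y\gets x}:=\lim\,(\Phi^n_y)^{-1}\Pi_{T^ny}\Phi^n_x\colon\E_x\to\E_y
\]
exists, where $n\to+\infty$ if $\star=\ss$ and $n\to-\infty$ if $\star=\uu$. These maps satisfy
\[
H^\star_{x\gets x}=\id,\qquad H^\star_{z\gets y}H^\star_{y\gets x}=H^\star_{z\gets x},\qquad \Phi_yH^\star_{y\gets x}=H^\star_{Ty\gets Tx}\Phi_x .
\]
For $y\in W^\star_{\eps_0}(x)$ they depend continuously on $(\Phi,x,y)$, and
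\begin{equation}\label{e.hol}
\|H^\star_{y\gets x}u-u\|=O\big(d(x,y)^\theta\|u\|\big).
\end{equation}
\end{proposition}

Points $x'\in W^\ss_\eps(x)$ and $y\in W^\uu_\eps(x)$ determine a rectangle with fourth vertex $y':=[x',y]$. The holonomy around it is
\[
R=R(x;x',y):=H^\uu_{x\gets y}H^\ss_{y\gets y'}H^\uu_{y'\gets x'}H^\ss_{x'\gets x}.
\]
All four sides have length $O(d(x,x')+d(x,y))$, so \eqref{e.hol} gives
\begin{equation}\label{e.rect}
\|R-\id\|=O\big(d(x,x')^\theta+d(x,y)^\theta\big).
\end{equation}
If only the side $xx'$ is short, then $y'$ is still close to $y$ and $R$ is still close to $\id$, by uniform continuity. This is enough for Theorem~\ref{t.main}. For the H\"older exponent of the norm we need a rate, which is obtained in the Appendix. Fix any
\begin{equation}\label{e.thetau}
0<\theta_\uu<\min_X\frac{\theta\lambda_\uu-\varphi}{\lambda_\uu+\Lambda_\ss}.
\end{equation}
This is the range of exponents in \cite{BG}. (One may equally use $\varphi\circ T^{-1}$ in place of $\varphi$, since only Birkhoff sums enter the proof.)

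\begin{lemma}[Thin rectangles]\label{l.thin}
We have $d(y,y')^\theta+\|R-\id\|=O\big(d(x,x')^{\theta_\uu}\big)$.
\end{lemma}

\section{Spannability}\label{s.span}

\subsection{Paths}

A \emph{path} from $x$ to $y$ is a pair $\gamma=(z,n)$ with $n\ge0$, $z\in W^\uu(x)$ and $T^nz\in W^\ss(y)$. Its \emph{map} is the isomorphism
\[
\Phi_\gamma:=H^\ss_{y\gets T^nz}\,\Phi^n_z\,H^\uu_{z\gets x}\colon\E_x\to\E_y .
\]
Call the pair $(x,y)$ \emph{bad} if there are nonzero $u\in\E_x$ and $v\in\E_y$ such that $\langle\Phi_\gamma u,v\rangle=0$ for every path $\gamma$ from $x$ to $y$. We say that $\Phi$ is \emph{spannable} if no pair is bad. In other words, the vectors $\Phi_\gamma u$ span $\E_y$ for all $x$, $y$ and all nonzero $u\in\E_x$, which is the definition in \cite{BG}.

For a point $p$ of period $q$, write
\[
P:=\Phi^q_p,\qquad \mu_\star:=\sum_{i=0}^{q-1}\lambda_\star(T^ip),\qquad \mu:=\frac{\mu_\ss\mu_\uu}{\mu_\ss+\mu_\uu}.
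\]
Denoting the spectral radius by $\rho$, we consider the condition
\begin{equation}\label{e.periodic}
\rho(P)\,\rho(P^{-1})<e^{\theta\mu}.
\end{equation}

\begin{theorem}\label{t.span}
Let $T$ be transitive, and let $\Phi$ be fiber-bunched and irreducible. If $\dim\E\le2$, or if some periodic point satisfies \eqref{e.periodic}, then $\Phi$ is spannable.
\end{theorem}

\begin{remark}\label{r.weaker}
Condition \eqref{e.strong} implies \eqref{e.periodic} at every periodic point. Indeed, summing $\eta_0(\lambda_\ss+\lambda_\uu)\le\theta\lambda_\ss$ over the orbit gives $\eta_0\mu_\uu\le\theta\mu$, while $\log(\rho(P)\rho(P^{-1}))\le\sum_{i<q}\varphi(T^ip)<\eta_0\mu_\uu$. For a subshift whose rates all equal $\lambda$, condition \eqref{e.strong} reads $\varphi<\theta\lambda/3$ everywhere. Condition \eqref{e.periodic} only asks that the extreme Lyapunov exponents of one periodic orbit differ by less than $\theta\lambda/2$.
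\end{remark}

We begin by reducing the theorem to a statement about a single fiber.

\begin{lemma}[Paths persist]\label{l.persist}
Let $\gamma=(z,n)$ be a path from $x$ to $y$, and let $x_k\to x$ and $y_k\to y$. There are $a\ge0$ and, for large $k$, paths $\gamma_k=(z_k,n)$ from $x_k$ to $y_k$ such that
\begin{equation}\label{e.tight}
T^{-a}z_k\in W^\uu_{\eps_0}(T^{-a}x_k),\qquad T^{n+a}z_k\in W^\ss_{\eps_0}(T^ay_k),
\end{equation}
and such that $(\Psi_k)_{\gamma_k}\to\Phi_\gamma$ whenever $\Psi_k\to\Phi$ in $\Aut^\theta_K$.
\end{lemma}

\begin{proof}
Choose $a$ with $T^{-a}z\in W^\uu_\eps(T^{-a}x)$ and $T^{n+a}z\in W^\ss_\eps(T^ay)$, and put
\[
w_k:=T^a[T^{-a}x_k,T^{-a}z],\qquad z_k:=T^{-n-a}[T^{n+a}w_k,T^ay_k].
\]
Both sequences tend to $z$. The second inclusion in \eqref{e.tight} holds by construction. The first follows from \eqref{e.local}, because $T^{-a}z_k$ and $T^{-a}x_k$ lie in $W^\uu_{\eps_0}(T^{-a}w_k)$, at distances from $T^{-a}w_k$ whose limits are $0$ and at most $\eps$. By equivariance, $(\Psi_k)_{\gamma_k}$ is a product of fixed powers of $\Psi_k$ and the two local holonomies given by \eqref{e.tight}. Each factor converges.
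\end{proof}

\begin{lemma}\label{l.onepair}
If $T$ is transitive and one pair is bad, then all pairs are bad.
\end{lemma}

\begin{proof}
The set of bad pairs is closed, by Lemma~\ref{l.persist} and the compactness of unit spheres. Let $(x,y)$ be bad, and take $x'\in W^\uu(T^ix)$ and $y'\in W^\ss(T^{-j}y)$ with $i,j\ge0$. If $\gamma=(z,n)$ is a path from $x'$ to $y'$, then $(T^{-i}z,\,i+n+j)$ is a path from $x$ to $y$, with map
\[
\big(\Phi^j_{T^{-j}y}H^\ss_{T^{-j}y\gets y'}\big)\,\Phi_\gamma\,\big(H^\uu_{x'\gets T^ix}\Phi^i_x\big).
\]
The outer factors are isomorphisms that do not depend on $\gamma$, so $(x',y')$ is bad. Such pairs are dense by \eqref{e.dense}.
\end{proof}

\subsection{Loops at a periodic point}

Fix a periodic point $p$. A \emph{loop} is a path from $p$ to $p$. Let $\cA$ be the linear span of the maps of all loops. It contains $\id$, the map of the loop $(p,0)$.

\begin{lemma}\label{l.extend}
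Let $T$ be transitive and $\Phi$ irreducible. If a subspace $V\subseteq\E_p$ is invariant under $\cA$, then $V=0$ or $V=\E_p$.
\end{lemma}

\begin{proof}
Let $D$ be the union of the sets $W^\uu(T^ip)\cap W^\ss(T^{-j}p)$ over $i,j\ge0$. This set is $T$-invariant and closed under brackets. It is dense by \eqref{e.dense}, since it contains the bracket of any two nearby points taken from the two sets there (with $x=p$).

For $x\in W^\uu(T^ip)\cap W^\ss(T^{-j}p)$, the map of the loop $(T^{-i}x,\,i+j)$ sends $V$ onto $V$. This says that
\[
H^\uu_{x\gets T^ip}\,\Phi^i_p\,V=H^\ss_{x\gets T^{-j}p}\,\Phi^{-j}_p\,V=:\F_x .
\]
One side does not involve $j$ and the other does not involve $i$, so $\F_x$ is well defined. The two formulas show that $\F$ is invariant over $D$ under $\Phi$, $H^\uu$ and $H^\ss$.

For nearby $x,y\in D$, the map $H^\ss_{y\gets[x,y]}H^\uu_{[x,y]\gets x}$ therefore sends $\F_x$ onto $\F_y$. By \eqref{e.hol} it moves unit vectors by $O(d(x,y)^\theta)$. Hence the orthogonal projection onto $\F_x$ is a $\theta$-H\"older function of $x\in D$. It extends to $X$ and defines an invariant $\theta$-H\"older subbundle of dimension $\dim V$.
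\end{proof}

\begin{lemma}[The loops span an algebra]\label{l.algebra}
If $p$ satisfies \eqref{e.periodic}, then $\cA$ is closed under multiplication.
\end{lemma}

\begin{proof}
Fix loops $(z,j)$ and $(z',j')$, with maps $L$ and $L'$. We must show that $L'L\in\cA$. Write a large integer $n$ as $a+b$, with $a:=\lfloor n\mu_\uu/(\mu_\ss+\mu_\uu)\rfloor$. The points
\[
x':=T^{j+qa}z\in W^\ss_\eps(p),\qquad y:=T^{-qb}z'\in W^\uu_\eps(p)
\]
lie within $O(e^{-a\mu_\ss})$ and $O(e^{-b\mu_\uu})$ of $p$, so both lie within $O(e^{-n\mu})$. Put $y':=[x',y]$ and $w:=T^{-j-qa}y'$. Then $w\in W^\uu(p)$ and $T^{j'+qb}y'\in W^\ss(p)$, and equivariance gives
\begin{align*}
\Phi^{j+qa}_w\,H^\uu_{w\gets p}&=H^\uu_{y'\gets x'}H^\ss_{x'\gets p}\,P^aL,\\
H^\ss_{p\gets T^{j'+qb}y'}\,\Phi^{j'+qb}_{y'}&=L'P^b\,H^\uu_{p\gets y}H^\ss_{y\gets y'}.
\end{align*}
So $(w,\,j+j'+qn)$ is a loop with map $L'P^b\,R(p;x',y)\,P^aL$. By \eqref{e.periodic} we can choose $r$ with $\rho(P)e^{-\theta\mu}<r<1/\rho(P^{-1})$. Then \eqref{e.rect} yields
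\[
\dist(L'P^nL,\cA)=O\big(\|P^a\|\,\|P^b\|\,e^{-\theta\mu n}\big)=O(r^n).
\]

Let $\id,P,\dots,P^{m-1}$ be a basis of the space of polynomials in $P$. This space contains $P^{-n}$, so $P^{-n}=\sum_{i<m}c_{n,i}P^i$ with $c_{n,i}=O(\|P^{-n}\|)$. Therefore
\[
L'L=\sum_{i<m}c_{n,i}\,L'P^{n+i}L
\]
lies within $O(\|P^{-n}\|\,r^n)$ of $\cA$. This bound tends to $0$, and so $L'L\in\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.span}]
Take a periodic point $p$, satisfying \eqref{e.periodic} if $\dim\E\ge3$. Given a nonzero $u\in\E_p$, consider the subspace $V:=\cA u$, which contains $u$. If $\dim\E\ge3$, then $V$ is $\cA$-invariant by Lemma~\ref{l.algebra}. If $\dim\E\le2$, then $V$ is $\E_p$ or $\R u$, and again it is $\cA$-invariant. By Lemma~\ref{l.extend}, $V=\E_p$. Thus $(p,p)$ is not bad, and by Lemma~\ref{l.onepair} no pair is.
\end{proof}

\section{The growth bound}\label{s.growth}

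\begin{proposition}\label{p.growth}
If $\Phi$ is spannable, there is $c>0$ such that
\[
M_m(\Psi)\le c^{-1}e^{m\beta(\Psi)}
\]
for all $m\ge0$ and all $\Psi$ in a neighborhood of $\Phi$ in $\Aut^\theta_K$.
\end{proposition}

\begin{proof}
It suffices to find $c>0$ and a neighborhood on which
\begin{equation}\label{e.double}
M_{2m}(\Psi)\ge c\,M_m(\Psi)^2\qquad\text{for all }m.
\end{equation}
Indeed, iteration then gives $cM_{2^jm}\ge(cM_m)^{2^j}$. Taking $2^j$-th roots and letting $j\to\infty$, we get $e^{m\beta}\ge cM_m$.

If \eqref{e.double} fails, there are $\Psi_k\to\Phi$ and $m_k$ such that
\[
\delta_k:=M_{2m_k}(\Psi_k)/M_{m_k}(\Psi_k)^2\to0 .
\]
Since $\delta_k\ge K^{-2m_k}$, we have $m_k\to\infty$. Choose a point $y_k$ where $M_{m_k}(\Psi_k)$ is attained, and put
\[
x_k:=T^{m_k}y_k,\qquad B_k:=(\Psi_k)^{m_k}_{y_k}\big/M_{m_k}(\Psi_k)\colon\E_{y_k}\to\E_{x_k}.
\]
Along a subsequence, $x_k\to x$, $y_k\to y$ and $B_k\to B\colon\E_y\to\E_x$, with $\|B\|=1$. Spannability, applied to a nonzero vector in the image of $B$, gives a path $\gamma=(z,n)$ from $x$ to $y$ with $B\Phi_\gamma B\ne0$.

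Take the paths $\gamma_k=(z_k,n)$ of Lemma~\ref{l.persist}. Writing $\Psi=\Psi_k$ and $m=m_k$, and using the holonomies of $\Psi$, we have
\[
\Psi^m_{y_k}\,\Psi_{\gamma_k}\,\Psi^m_{y_k}=H^\ss_{x_k\gets T^{n+m}z_k}\;\Psi^{2m+n}_{T^{-m}z_k}\;H^\uu_{T^{-m}z_k\gets y_k}.
\]
By \eqref{e.tight}, these two holonomies are local once $m\ge a$, hence uniformly bounded. The middle factor has norm at most $K^nM_{2m}(\Psi)$. So $\|B_k(\Psi_k)_{\gamma_k}B_k\|=O(\delta_k)$, and in the limit $B\Phi_\gamma B=0$. This is a contradiction.
\end{proof}

\section{Construction of the norm}\label{s.norm}

The following corollary contains Theorem~\ref{t.main}, by Remark~\ref{r.weaker}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{t.span}, $\Phi$ has an extremal norm.
\end{corollary}

It follows from Theorem~\ref{t.span} and the next result, where transitivity is not assumed.

\begin{theorem}\label{t.norm}
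Let $\Phi\in\Aut^\theta_K$ be spannable. Then $\Phi$ has an extremal norm $\tribar{\cdot}$, and there is $C$ such that, for all $x\in X$ and all unit vectors $u\in\E_x$:
\begin{enumerate}
\item[\upshape(a)] $1\le\tribar{u}\le C$;
\item[\upshape(b)] $\big|\tribar{\Pi_{x'}u}-\tribar{u}\big|\le C\,d(x,x')^{\theta_\uu}$ for all $x'\in X$;
\item[\upshape(c)] $\big|\tribar{H^\uu_{x'\gets x}u}-\tribar{u}\big|\le C\,d(x,x')^{\bar\theta}$ for all $x'\in W^\uu_{\eps_0}(x)$.
\end{enumerate}
The same conclusions hold, with the same $C$ and $\theta_\uu$, for all automorphisms in a neighborhood of $\Phi$ in $\Aut^\theta_K$.
\end{theorem}

\begin{proof}
We use only Propositions~\ref{p.hol} and~\ref{p.growth} and Lemma~\ref{l.thin}. Their constants are uniform near $\Phi$, so the last assertion will be automatic.

Write $\beta=\beta(\Phi)$ and start from the norm of Rota and Strang,
\[
|u|:=\sup_{n\ge0}e^{-n\beta}\|\Phi^nu\|.
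\]
It satisfies $|\Phi u|\le e^\beta|u|$, and $\|u\|\le|u|\le c^{-1}\|u\|$ by Proposition~\ref{p.growth}. It may be discontinuous, but not along stable sets. Indeed, $\Phi^nH^\ss_{y'\gets y}=H^\ss_{T^ny'\gets T^ny}\Phi^n$, so \eqref{e.hol} gives
\begin{equation}\label{e.stable}
|H^\ss_{y'\gets y}v|=|v|+O\big(d(y,y')^\theta\|v\|\big)\qquad\text{for }y'\in W^\ss_{\eps_0}(y).
\end{equation}

Let $\sigma:=e^{-\min\lambda_\uu}$. Choose a $\bar\theta$-H\"older function $\zeta\colon X\times X\to[0,1]$ that equals $1$ where $d(x,y)\le\sigma\eps$ and $0$ where $d(x,y)\ge\eps$. For instance, take a $\bar\theta$-H\"older partition of unity $(g_i)$ with supports of diameter less than $(1-\sigma)\eps/2$, and sum $g_i(x)g_j(y)$ over the pairs whose supports are at distance at most $\sigma\eps$. For $u\in\E_x$ define
\begin{equation}\label{e.norm}
\tribar{u}:=\sup_{y\in W^\uu_{\eps_0}(x)}\zeta(x,y)\,|H^\uu_{y\gets x}u|.
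\end{equation}
By \eqref{e.local}, only points $y\in W^\uu_\eps(x)$ contribute. The term $y=x$ equals $|u|$, and all terms are $O(\|u\|)$. So $\tribar{\cdot}$ is a norm on each fiber and (a) holds.

\emph{Extremality.} If $Ty\in W^\uu_\eps(Tx)$, then $y\in W^\uu_{\sigma\eps}(x)$, and so $\zeta(x,y)=1$. Hence
\[
|H^\uu_{Ty\gets Tx}\Phi u|=|\Phi H^\uu_{y\gets x}u|\le e^\beta|H^\uu_{y\gets x}u|\le e^\beta\tribar{u}.
\]
This proves $\tribar{\Phi u}\le e^\beta\tribar{u}$.

It remains to prove (b) and (c); note that (a) and (b) imply continuity. By (a), we may assume that $x'$ is close to $x$. Let $\|u\|=1$.

\emph{Unstable direction.} Let $x'\in W^\uu_\eps(x)$ and $u':=H^\uu_{x'\gets x}u$. Every $y\in W^\uu_\eps(x)$ lies in $W^\uu_{\eps_0}(x')$, and $H^\uu_{y\gets x'}u'=H^\uu_{y\gets x}u$. So the terms of \eqref{e.norm} for $u$ and for $u'$ differ only in the factor $\zeta$, and $\tribar{u}\le\tribar{u'}+O(d(x,x')^{\bar\theta})$. Exchanging $u$ and $u'$ gives (c).

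\emph{Stable direction.} Let $x'\in W^\ss_\eps(x)$ and $u':=H^\ss_{x'\gets x}u$. Given $y\in W^\uu_\eps(x)$, let $y':=[x',y]$ and $R:=R(x;x',y)$. Then $H^\uu_{y'\gets x'}u'=H^\ss_{y'\gets y}H^\uu_{y\gets x}Ru$. By \eqref{e.stable} and the regularity of $\zeta$,
\[
\zeta(x',y')\,|H^\uu_{y'\gets x'}u'|=\zeta(x,y)\,|H^\uu_{y\gets x}u|+O\big(d(x,x')^\theta+d(y,y')^\theta+\|R-\id\|\big).
\]
The error is $O(d(x,x')^{\theta_\uu})$ by Lemma~\ref{l.thin}. Taking the supremum over $y$, and then exchanging $u$ and $u'$, we obtain $\tribar{u'}=\tribar{u}+O(d(x,x')^{\theta_\uu})$.

Finally, for any $x'$ near $x$, put $w:=[x,x']$. By the two cases above, the vector $u':=H^\ss_{x'\gets w}H^\uu_{w\gets x}u$ satisfies $\tribar{u'}=\tribar{u}+O(d(x,x')^{\theta_\uu})$. By \eqref{e.hol}, it lies within $O(d(x,x')^\theta)$ of $\Pi_{x'}u$. This proves (b).
\end{proof}

\appendix
\section{Appendix: Two facts about holonomies}

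\begin{proof}[Proof of Proposition~\ref{p.hol}]
We treat $\star=\ss$; the other case follows by reversing time. Let $y\in W^\ss_{\eps_0}(x)$, and write $x_n:=T^nx$, $y_n:=T^ny$ and $H_n:=(\Phi^n_y)^{-1}\Pi_{y_n}\Phi^n_x$. Then
\[
H_{n+1}-H_n=(\Phi^{n+1}_y)^{-1}\Pi_{y_{n+1}}(\Phi_{x_n}-\Phi_{y_n})\Phi^n_x .
\]
We have $\|\Phi_{x_j}\|\le(1+K^2d(x_j,y_j)^\theta)\|\Phi_{y_j}\|$, and $\sum_jd(x_j,y_j)^\theta$ is bounded. Therefore
\[
\|(\Phi^n_y)^{-1}\|\,\|\Phi^n_x\|\,d(x_n,y_n)^\theta=O\Big(d(x,y)^\theta\prod_{j<n}e^{\varphi(y_j)-\theta\lambda_\ss(y_j)}\Big).
\]
By fiber-bunching the product decays geometrically, uniformly in $x$, $y$ and the automorphism near $\Phi$. So $H_n$ converges uniformly to a limit within $O(d(x,y)^\theta)$ of $H_0=\Pi_y|_{\E_x}$. This gives continuity and \eqref{e.hol}. Equivariance is clear from the formula, and it extends the convergence to all $y\in W^\ss(x)$. The composition law holds because its defect at step $n$ is $(\Phi^n_z)^{-1}\Pi_{z_n}(\Pi_{y_n}-\Pi_{x_n})\Phi^n_x$, which tends to $0$ by the same estimate.
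\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.thin}]
We iterate backwards until the rectangle is no longer thin, and then apply \eqref{e.rect}. Here a subscript $j$ denotes the image under $T^{-j}$, and $S_nf:=\sum_{j<n}f(x_j)$. We may assume $\delta:=d(x,x')>0$. Let $n\ge0$ be the largest integer with $\delta\,e^{S_n(\lambda_\uu+\Lambda_\ss)}\le\eps$. By induction on $j\le n$,
\[
d(x_j,x'_j)\le\delta e^{S_j\Lambda_\ss}\le\eps e^{-S_j\lambda_\uu},\qquad d(x_j,y_j)\le\eps e^{-S_j\lambda_\uu},
\]
with $x'_j\in W^\ss_\eps(x_j)$, $y_j\in W^\uu_\eps(x_j)$ and $y'_j=[x'_j,y_j]$. Hence $d(y,y')\le d(y_n,y'_n)=O(e^{-S_n\lambda_\uu})$. Moreover,
\[
R-\id=\Phi^n_{x_n}\big(R(x_n;x'_n,y_n)-\id\big)(\Phi^n_{x_n})^{-1},
\]
and this conjugation multiplies norms by $O(e^{S_n\varphi})$. Using \eqref{e.rect}, then \eqref{e.thetau}, and then the maximality of $n$, we conclude that
\[
d(y,y')^\theta+\|R-\id\|=O\big(e^{-S_n(\theta\lambda_\uu-\varphi)}\big)=O\big(e^{-\theta_\uu S_n(\lambda_\uu+\Lambda_\ss)}\big)=O(\delta^{\theta_\uu}).
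\]
The strict inequality \eqref{e.thetau} persists near $\Phi$, so the estimate is uniform.
\end{proof}

\end{document}
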